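\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remmark}[theoremm]{Remark}

\newcommand{\M}{\mathcal M^{\mathrm{or}}_{\mathrm{FG}}}
\newcommand{\Mle}[1]{\mathcal M^{\mathrm{or},\le #1}_{\mathrm{FG}}}
\newcommand{\Mn}{\Mle{n}}
\newcommand{\Mo}{\mathcal M^{\heartsuit}_{\mathrm{FG}}}
\newcommand{\Mole}[1]{\mathcal M^{\heartsuit,\le #1}_{\mathrm{FG}}}
\newcommand{\Mon}{\Mole{n}}
\newcommand{\Meq}[1]{\mathcal M^{\heartsuit,=#1}_{\mathrm{FG}}}
\newcommand{\E}{\mathbb E_\infty}
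\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\fI}{\mathfrak I}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rH}{\mathrm H}
\newcommand{\Zp}{\mathbf Z_{(p)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}

\title[Oriented formal groups without nilpotence]{Oriented formal groups and the chromatic filtration\\ without the Nilpotence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gregoric's theorem that the height filtration on the moduli stack of oriented formal groups recovers the chromatic filtration, and that the quasi-coherent sheaves on its $n$-th stage are the $E(n)$-local spectra. The known proof rests on the Smash Product Theorem, and through it on the Nilpotence Theorem. Ours uses neither. It checks that one map of modules is an equivalence after smashing with one finite spectrum.
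\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the main theorem of \cite{G2}, which describes chromatic localization as restriction to an open substack of the moduli stack of oriented formal groups $\M$. The theorem is deduced there from the Hopkins--Ravenel Smash Product Theorem. We prove it directly, from classical results of Quillen and Lazard and a Young symmetrizer.

\subsection*{Background on the two filtrations}
Fix a prime $p$. Let $L_n$ be Bousfield localization at the Johnson--Wilson spectrum $E(n)$, and $L_n\Sp$ the $\infty$-category of $E(n)$-local spectra. Every $(p)$-local spectrum $X$ maps to its \textit{chromatic tower}
\begin{equation}\label{tower}
\cdots\to L_3X\to L_2X\to L_1X.
\end{equation}
The algebraic counterpart of this tower is the \textit{height filtration}
\begin{equation}\label{height}
\Mole{1}\subseteq\Mole{2}\subseteq\Mole{3}\subseteq\cdots\subseteq\Mo\otimes\Zp
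\end{equation}
by open substacks of the ordinary stack of formal groups. The non-connective spectral stack $\M$, introduced in \cite{G1} on the basis of \cite{Ell2}, allows both to be seen in a single geometric object.

\subsection*{The main result}

\begin{theoremm}[{\cite[Theorem 2]{G2}}; Proposition \ref{geometry} and Theorem \ref{localization} below]\label{main}
The stack $\M\otimes S_{(p)}$ has a canonical filtration
$$
\Mle{1}\subseteq\Mle{2}\subseteq\Mle{3}\subseteq\cdots\subseteq\M\otimes S_{(p)}
$$
by open non-connective spectral substacks, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item On underlying ordinary stacks it is the height filtration \eqref{height}.
\item For every $(p)$-local spectrum $X$ there are natural equivalences
$$\Gamma(\Mn;\sO_{\M}\otimes X)\simeq L_nX,$$
which identify the tower of restriction maps with the chromatic tower \eqref{tower}.
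\item For every $1\le n<\infty$, the functor $X\mapsto\sO_{\Mn}\otimes X$ is a symmetric monoidal equivalence $L_n\Sp\simeq\QCoh(\Mn)$.
\end{enumerate}
\end{theoremm}

\begin{proof}[Sketch of proof]
Localizations of periodic complex bordism give a flat cover $\Spec(A)\to\Mn$, and this yields (i). Points (ii) and (iii) follow formally once we know that the map
$$
\theta_{\sF}:A\otimes\Gamma(\Mn;\sF)\to\sF(A)
$$
is an equivalence for every quasi-coherent sheaf $\sF$. We construct a finite spectrum $V$ such that $A\otimes V$ is a faithful projective $A$-module and the descent spectral sequence of every $\sF\otimes V$ has a horizontal vanishing line on its second page. The vanishing line makes $\theta_{\sF\otimes V}\simeq\theta_{\sF}\otimes V$ an equivalence. Since $\theta_{\sF}$ is a map of \emph{$A$-modules}, the factor $V$ can be cancelled.
\end{proof}

\subsection*{Relationship to earlier work}
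The argument of \cite{G2}, with its citations unwound, has five parts.
\begin{enumerate}
\item Hopkins and Ravenel construct a finite spectrum with a vanishing line, using an idempotent of J.~Smith \cite[Chapter 8 and Appendix C]{Orange}.
\item The Thick Subcategory Theorem \cite{HS}, a consequence of the Nilpotence Theorem \cite{DHS}, transfers a vanishing line to the sphere.
\item That vanishing line is upgraded to pro-constancy of the Adams tower; see \cite[Lectures 30 and 31]{Chromatic} and \cite[Theorem 3.38]{Examples}, and also \cite[Theorem 5.3]{HoSa}.
\item The theory of descendable algebras then gives descent for modules \cite[Proposition 3.22 and Theorem 4.18]{Mathew}.
\item The cover to which this is applied is Lubin--Tate theory, with its Goerss--Hopkins--Miller $\E$-structure.
\end{enumerate}
We keep only part (1), and prove it in full. Parts (2)--(4) are replaced by the cancellation above, and part (5) by inverting elements in complex bordism.

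The idea of the spectrum $V$ thus belongs to Hopkins, Ravenel and Smith, and the induction over heights in Proposition \ref{vanishing} is the standard chromatic one. We obtain the vanishing on each stratum from Shapiro's lemma, so no reduction to subgroups of order $p$ is needed. The use of a vanishing line to commute global sections with colimits is familiar from Mathew--Meier \cite{MM}. Closest in spirit is the work of Pstr\k{a}gowski--VanKoughnett \cite[Section 7]{PV}, where the Hopkins--Ravenel spectrum is used to prove that Postnikov towers of synthetic spectra converge. What is new here, to our knowledge, is that Theorem \ref{main} follows from the existence of $V$ with no appeal to nilpotence.

\begin{remmark}
We do not claim a proof of the Smash Product Theorem that avoids nilpotence. That theorem makes the further assertion that $\Gamma(\Mn;-)$ preserves colimits, which Theorem \ref{main} turns out not to require. See Remark \ref{smash}.
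\end{remmark}

\subsection*{Outline of the paper}
Section \ref{S1} defines the filtration and proves (i). Section \ref{S2} constructs $V$ and proves the vanishing line. Section \ref{S3} deduces (ii) and (iii). No result of \cite{G2} is used, and from \cite{G1} we take only the framework in which the theorem is stated.

\section{The height filtration on the stack of oriented formal groups}\label{S1}

From now on all spectra, rings and stacks are localized at $p$, and we omit this from the notation.

\subsection{Recollections}
We follow the conventions of \cite[Section 1]{G1}, including the set-theoretic ones. A non-connective spectral stack is an fpqc sheaf of spaces on the opposite of the $\infty$-category of $\E$-rings. If $\mathcal X\simeq\varinjlim_i\Spec(R_i)$, then by definition
$$
\mathcal X^\heartsuit\simeq\varinjlim_i\Spec(\pi_0R_i),\qquad\QCoh(\mathcal X)\simeq\varprojlim_i\Mod_{R_i}.
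$$
We write $\sF(R)$ for the pullback of a quasi-coherent sheaf $\sF$ along a map $\Spec(R)\to\mathcal X$.

An $\E$-ring $R$ is \textit{complex periodic} if it is complex orientable and weakly $2$-periodic. It then has a formal group $\widehat{\mathbf G}_R=\Spf(R^0(\mathbf{CP}^\infty))$ over $\pi_0R$, compatible with base change. By \cite[Proposition 4.3.23]{Ell2}, the space $\M(R)$ is contractible if $R$ is complex periodic, and empty otherwise. Let $\MP$ be periodic complex bordism, with its $\E$-structure as a Thom spectrum.

\begin{theorem}[Quillen; see {\cite[Section 5.3]{Ell2}}]\label{Quillen}
The ring $\pi_0\MP$ is the Lazard ring, and $\widehat{\mathbf G}_{\MP}$ defines a faithfully flat affine morphism $\Spec(\pi_0\MP)\to\Mo$. For every complex periodic $\E$-ring $R$, the map $R\to R\otimes\MP$ is flat, and
$$
\Spec(\pi_0(R\otimes\MP))\simeq\Spec(\pi_0R)\times_{\Mo}\Spec(\pi_0\MP).
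$$
\end{theorem}

Let $v_0=p$. For $h\ge1$, let $v_h\in\pi_0\MP$ be the image of the Hazewinkel generator of $\pi_*\BP$, moved to degree zero by periodicity. We use the following standard description of heights \cite[Section 5]{Goerss}. The ideals $(v_0,\ldots,v_{h-1})$ descend to ideal sheaves $\fI_h$ on $\Mo$, with $\fI_0=0$. On the closed substack cut out by $\fI_h$, the element $v_h$ descends to a section of a line bundle, whose non-vanishing locus is the stratum $\Meq{h}$. The open substack $\Mon$ is the locus where $\fI_{n+1}$ is the unit ideal.

\subsection{The open substacks and their flat covers}

\begin{definition}
Let $\Mn\subseteq\M$ be the subfunctor of those complex periodic $\E$-rings $R$ for which $\widehat{\mathbf G}_R$ has height $\le n$. We also put $\Mle{\infty}=\M$ and $\Mole{\infty}=\Mo$.
\end{definition}

This is the functor considered in \cite[Section 3.2]{G2}. It is a sheaf because the height condition is fpqc-local. We cover it by the $\E$-ring
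$$
A=\prod_{h=0}^n\MP[v_h^{-1}],
$$
taking $A=\MP$ if $n=\infty$. Write $A^\bullet=A^{\otimes(\bullet+1)}$ for the Amitsur complex.

\begin{prop}\label{geometry}
The inclusion $\Mn\subseteq\M$ is an open immersion. The coface maps of $A^\bullet$ are flat, and
$$
\Mn\simeq|\Spec(A^\bullet)|,\qquad(\Mn)^\heartsuit\simeq|\Spec(\pi_0A^\bullet)|\simeq\Mon.
$$
The identifications $(\Mn)^\heartsuit\simeq\Mon$ are compatible with the inclusions for $1\le n\le\infty$. In particular, Theorem \ref{main}(i) holds.
\end{prop}

\begin{proof}
For finite $n$, the pullback of the inclusion along $\Spec(R)\to\M$ classifies the $R$-algebras in which $\fI_{n+1}$ generates the unit ideal. This is the open subscheme of $\Spec(R)$ complementary to the vanishing locus of $\fI_{n+1}$.

The scheme $\Spec(\pi_0A)$ is a Zariski cover of the preimage of $\Mon$ in $\Spec(\pi_0\MP)$. Hence $\Spec(\pi_0A)\to\Mon$ is faithfully flat. Let $\Spec(R)\to\Mn$ be any map. Inverting the $v_h$ in Theorem \ref{Quillen} shows that $R\to R\otimes A$ is flat, and that
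\begin{equation}\label{basechange}
\Spec(\pi_0(R\otimes A))\simeq\Spec(\pi_0R)\times_{\Mon}\Spec(\pi_0A).
\end{equation}
So $R\to R\otimes A$ is faithfully flat. Every coface map of $A^\bullet$ is of this form.

The values of $\Mn$ are empty or contractible, so fiber products over it are products. Thus $\Spec(A)\to\Mn$ pulls back to the fpqc cover $\Spec(R\otimes A)\to\Spec(R)$, and its \v Cech nerve is $\Spec(A^\bullet)$. It is therefore an effective epimorphism, which gives $\Mn\simeq|\Spec(A^\bullet)|$.

The formal groups $\widehat{\mathbf G}_R$, being natural in $R$, define maps $(\Mn)^\heartsuit\to\Mon$ compatible with the inclusions. By \eqref{basechange} and induction, $\Spec(\pi_0A^\bullet)$ is the \v Cech nerve of the cover $\Spec(\pi_0A)\to\Mon$. So these maps are equivalences.
\end{proof}

Fix $1\le n<\infty$ from now on, and abbreviate $\sO=\sO_{\Mn}$ and $\Gamma=\Gamma(\Mn;-)$. Proposition \ref{geometry} gives
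$$
\QCoh(\Mn)\simeq\Tot(\Mod_{A^\bullet}),\qquad\Gamma(\sF)\simeq\Tot(\sF(A^\bullet)).
$$
In particular, the functor $\sF\mapsto\sF(A)$ detects equivalences. By flatness, $\pi_t(\sF(A^\bullet))$ is the descent datum of an ordinary quasi-coherent sheaf $\pi_t\sF$ on $\Mon$. The spectral sequence of the totalization is the conditionally convergent \textit{descent spectral sequence}
\begin{equation}\label{DSS}
E_2^{s,t}=\rH^s(\Mon;\pi_t\sF)\Rightarrow\pi_{t-s}\Gamma(\sF).
\end{equation}
Quasi-coherent cohomology of $\Mon$ and of its strata is computed by the \v Cech complex of a flat affine cover. It therefore commutes with filtered colimits and with extension of a ground field, and is unchanged by pushforward along an affine morphism.

\begin{remark}\label{Bousfield}
Localization at $A$ is $L_n$. Indeed, $\MP$ is a sum of shifts of $\BP$ as a $\BP$-module. By \cite[Theorem 2.1]{Ravenel}, which predates the Nilpotence Theorem, both $\BP[v_h^{-1}]$ and $E(h)$ have the Bousfield class of $K(0)\oplus\cdots\oplus K(h)$. So $A$ and $E(n)$ have the same Bousfield class.
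\end{remark}

\section{A finite spectrum with a vanishing line}\label{S2}

\subsection{Two lemmas in representation theory}
The first lemma provides Smith's idempotent \cite[Appendix C]{Orange}. The second is a case of a well-known property of faithful representations; compare \cite{BK}.

\begin{lemma}\label{Smith}
For every $d\ge1$ there are an integer $N\ge 1$ and an idempotent $e\in\Zp[\Sigma_N]$ with the following property. If $T$ is a finite-dimensional vector space over a field of characteristic $0$ or $p$, then $e\,T^{\otimes N}\ne0$ if and only if $\dim T\ge d$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the partition with the $d$ rows $\lambda_i=(p-1)(d+1-i)$, and let $N=|\lambda|$. Its Young symmetrizer $c\in\mathbf Z[\Sigma_N]$ satisfies $c^2=\mu c$, where $\mu$ is the product of the hook lengths of $\lambda$ \cite[Lemma 4.26 and Formula 4.12]{FH}.

Write a column index as $j=(p-1)(q-1)+a$ with $1\le a\le p-1$. That column has $d+1-q$ boxes, so the hook length at $(i,j)$ is
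$$
(\lambda_i-j)+(d+1-q-i)+1=p(d+2-i-q)-a.
$$
This is prime to $p$. Hence $e=c/\mu$ is an idempotent in $\Zp[\Sigma_N]$.

The image of $e$ on $(\Zp^t)^{\otimes N}$ is a free direct summand, so its rank may be computed over any of the fields in question. Over $\mathbf C$ the image is the Schur functor of $\lambda$ applied to $\mathbf C^t$. This is non-zero exactly when $t$ is at least the number of rows of $\lambda$ \cite[Theorem 6.3]{FH}.
\end{proof}

\begin{lemma}\label{free}
Let $k$ be an infinite field, and let a finite group $H$ act faithfully on the $k$-algebra $W=k[x]/(x^{m+1})$. If $r\ge|H|$, then the regular representation $k^H$ is a direct summand of $W^{\otimes r}$.
\end{lemma}

\begin{proof}
Since $x$ generates $W$, the elements $gx$ for $g\in H$ are distinct. They lie in the maximal ideal. As $k$ is infinite, there is a linear form $\ell$ on $W$ which takes distinct values on them and has $\ell(1)=1$. The map
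$$
W^{\otimes r}\to k^H,\qquad w_1\otimes\cdots\otimes w_r\mapsto\Big(g\mapsto\prod_i\ell(gw_i)\Big)
$$
is equivariant for right translation on $k^H$. Its image contains $1,f,\ldots,f^r$, where $f(g)=\ell(gx)$. Since $f$ is injective, these span $k^H$ by Lagrange interpolation. The map is thus a surjection onto a free $k[H]$-module, and so it splits.
\end{proof}

\subsection{Construction of the spectrum}
Let $k=\overline{\mathbf F}_p$. For $h\ge1$, choose a formal group law of height $h$ over $k$, and let $G_h$ be its profinite group of automorphisms. We need two classical facts.

\begin{theorem}[Lazard]\label{Lazard}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The stratum $\Meq{0}$ is $B\mathbf G_m$ over $\mathbf Q$. For $h\ge1$, the stack $\Meq{h}\otimes_{\mathbf F_p}k$ is $BG_h$ over $k$, and $G_h$ is a compact $p$-adic Lie group of dimension $h^2$.
\item A compact $p$-adic Lie group of dimension $\delta$ has an open subgroup of $p$-cohomological dimension at most $\delta$. Its closed subgroups satisfy the same bound.
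\end{enumerate}
\end{theorem}

For (a), see \cite[Lectures 12 and 19]{Chromatic} or \cite[Section 5]{Goerss}. For (b), see \cite[Chapter V]{Lazard} and \cite[I.3.3 and I.4.5]{Serre}. Quasi-coherent sheaves on $BG_h$ are discrete $k$-linear representations of $G_h$, and their cohomology is continuous group cohomology.

\begin{cons}\label{V}
The kernels of the actions of $G_h$ on the rings $k[x]/(x^{m+1})$ are open normal subgroups. They decrease with $m$ and have trivial intersection, so by compactness they eventually lie in any given open subgroup. We may therefore make the following choices, in order.
\begin{itemize}
\item By Theorem \ref{Lazard}, choose $m\ge1$ so that for all $1\le h\le n$ the kernel $U_h$ of the action of $G_h$ on $W=k[x]/(x^{m+1})$ has $p$-cohomological dimension at most $n^2$.
\item Let $r$ be the largest of the indices $[G_h:U_h]$ for $1\le h\le n$.
\item Take $N$ and $e$ from Lemma \ref{Smith} for $d=(m+1)^r$.
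\end{itemize}
Let $Y$ be the Spanier--Whitehead dual of $\mathbf{CP}^m_+$. The element $e$ acts as an idempotent on $(Y^{\otimes r})^{\otimes N}$ in the homotopy category, and so splits off a summand
$$
V=e\,(Y^{\otimes r})^{\otimes N}.
$$
\end{cons}

The spectrum $V$ is dualizable, being a retract of a finite spectrum. Its homology is described as follows. For an $A$-algebra $R$, the $R$-module $R\otimes Y$ is free on $m+1$ generators of degree zero. Moreover $\pi_0(R\otimes Y)=R^0(\mathbf{CP}^m)$ is the ring of functions on the $m$-th infinitesimal neighborhood of the identity in $\widehat{\mathbf G}_R$. So $\sW=\pi_0(\sO\otimes Y)$ is a vector bundle of rank $m+1$ on $\Mon$, whose pullback to $BG_h$ is the representation $W$.

The K\"unneth isomorphism now shows that
$$
\sV:=\pi_0(\sO\otimes V)\cong e\,(\sW^{\otimes r})^{\otimes N}.
$$
No signs enter the action of $\Sigma_N$, as the generators have degree zero. Since $\sW^{\otimes r}$ has rank $d$, Lemma \ref{Smith} shows that \emph{the vector bundle $\sV$ has positive rank everywhere}. For every $\sF\in\QCoh(\Mn)$ and every $A$-module $C$, we likewise have
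\begin{equation}\label{Kunneth}
\pi_t(\sF\otimes V)\cong\pi_t\sF\otimes\sV,\qquad\pi_t(C\otimes V)\cong\pi_tC\otimes_{\pi_0A}\pi_0(A\otimes V).
\end{equation}

\subsection{The vanishing line}

\begin{lemma}\label{stratum}
Let $0\le h\le n$, and let $\sG$ be an ordinary quasi-coherent sheaf on $\Meq{h}$. Then $\rH^s(\Meq{h};\sV\otimes\sG)=0$ for $s>n^2$.
\end{lemma}

\begin{proof}
For $h=0$ this holds because $B\mathbf G_m$ has no higher cohomology. For $h\ge1$ we extend scalars to $k$. We must then show that
$$
\rH^s\big(G_h;e\,(W^{\otimes r})^{\otimes N}\otimes M\big)=0
$$
for $s>n^2$ and every discrete representation $M$.

By Lemma \ref{free} we have $W^{\otimes r}\cong P\oplus T$, where $P=k^{G_h/U_h}$ and $\dim T<d$. Expanding the tensor power gives a $G_h\times\Sigma_N$-equivariant decomposition
$$
(W^{\otimes r})^{\otimes N}\cong T^{\otimes N}\oplus B,
$$
where $B$ is the sum of the terms having at least one factor $P$. As a representation of $G_h$, we can thus write $B\cong P\otimes Q$ for some $Q$. Since $e\,T^{\otimes N}=0$ by Lemma \ref{Smith}, the representation $e\,(W^{\otimes r})^{\otimes N}=eB$ is a summand of $P\otimes Q$. Finally, Shapiro's lemma gives
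$$
\rH^s(G_h;P\otimes Q\otimes M)\cong\rH^s(U_h;Q\otimes M),
$$
which vanishes for $s>n^2$ by the choice of $m$.
\end{proof}

\begin{prop}\label{vanishing}
For every ordinary quasi-coherent sheaf $\sG$ on $\Mon$, we have $\rH^s(\Mon;\sV\otimes\sG)=0$ for $s>n^2+n$.
\end{prop}

\begin{proof}
Write $F^s(\sG)=\rH^s(\Mon;\sV\otimes\sG)$. We show by descending induction on $h$ that if $\fI_h\sG=0$, then $F^s(\sG)=0$ for $s>n^2+n-h$. The case $h=0$ is the claim. For $h=n+1$ there is nothing to prove, since then $\sG=0$.

Let $h\le n$ and $\fI_h\sG=0$. Consider the exact sequence
$$
0\to\sG'\to\sG\to\sG[v_h^{-1}]\to\sG''\to0.
$$
The sheaf $\sG[v_h^{-1}]$ is pushed forward along the affine morphism $\Meq{h}\to\Mon$. So Lemma \ref{stratum} gives $F^s(\sG[v_h^{-1}])=0$ for $s>n^2$.

Each of $\sG'$ and $\sG''$ is the union of its subsheaves $\ker(v_h^j)$, and the successive quotients of these subsheaves are killed by $\fI_{h+1}$. Since $F^s$ commutes with filtered colimits, the inductive hypothesis gives $F^s(\sG')=F^s(\sG'')=0$ for $s>n^2+n-h-1$.

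For $s>n^2+n-h$, the exact sequences
$$
F^{s-1}(\sG'')\to F^s(\sG/\sG')\to F^s(\sG[v_h^{-1}]),\qquad F^s(\sG')\to F^s(\sG)\to F^s(\sG/\sG')
$$
now show that $F^s(\sG)=0$.
\end{proof}

\section{Quasi-coherent sheaves and chromatic localization}\label{S3}

\subsection{Cancelling the finite spectrum}
We study the adjunction
$$
\sO\otimes-:\Sp_{(p)}\rightleftarrows\QCoh(\Mn):\Gamma.
$$

\begin{lemma}\label{sums}
The functor $\sF\mapsto\Gamma(\sF\otimes V)$ preserves colimits.
\end{lemma}

\begin{proof}
The functor is exact, so it suffices to treat direct sums. Put $b=n^2+n$. By \eqref{Kunneth} and Proposition \ref{vanishing}, the second page of the spectral sequence \eqref{DSS} for $\sF\otimes V$ is concentrated in $0\le s\le b$. Hence $E_{b+1}=E_\infty$, and the spectral sequence converges strongly \cite[Theorem 7.1]{Boardman}. So $\pi_*\Gamma(\sF\otimes V)$ has a natural filtration with $b+1$ steps, whose associated graded is $E_{b+1}$. The page $E_2$ commutes with direct sums in $\sF$. Therefore so does $E_{b+1}$, and therefore so does $\pi_*\Gamma(\sF\otimes V)$.
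\end{proof}

\begin{prop}\label{counit}
The counit $\sO\otimes\Gamma(\sF)\to\sF$ is an equivalence for every $\sF\in\QCoh(\Mn)$.
\end{prop}

\begin{proof}
It suffices to evaluate on $A$. This gives the $A$-module map
$$
\theta_{\sF}:A\otimes\Gamma(\sF)\to\sF(A)
$$
which extends the restriction map $\Gamma(\sF)\to\sF(A)$. The cosimplicial object $A\otimes\sF(A^\bullet)\simeq\sF(A\otimes A^\bullet)$ is split, with totalization $\sF(A)$. So $\Gamma(A\otimes\sF)\simeq\sF(A)$, and $\theta_{\sF}$ is the case $X=A$ of the natural map
$$
X\otimes\Gamma(\sF)\to\Gamma(X\otimes\sF).
$$
Replace $\sF$ by $\sF\otimes V$ in this map. By Lemma \ref{sums}, both sides then preserve colimits in $X$. They agree when $X$ is the sphere, hence for all $X$. Thus $\theta_{\sF\otimes V}$ is an equivalence.

As $V$ is dualizable, $-\otimes V$ commutes with $\Gamma$, and $\theta_{\sF\otimes V}\simeq\theta_{\sF}\otimes V$. The cofiber $C$ of $\theta_{\sF}$ is therefore an $A$-module with $C\otimes V\simeq0$. By \eqref{Kunneth}, this means that
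$$
\pi_*C\otimes_{\pi_0A}\pi_0(A\otimes V)=0.
$$
The $\pi_0A$-module $\pi_0(A\otimes V)$ is the pullback of $\sV$. It is finitely generated projective of everywhere positive rank, hence faithfully flat. So $C\simeq0$.
\end{proof}

\subsection{Chromatic localization as global sections}

\begin{theorem}\label{localization}
For every $(p)$-local spectrum $X$, the unit $\eta_X:X\to\Gamma(\sO\otimes X)$ is an $E(n)$-localization. Points (ii) and (iii) of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
By Remark \ref{Bousfield} we may replace $E(n)$ by $A$. Every spectrum $\Gamma(\sF)\simeq\Tot(\sF(A^\bullet))$ is a limit of $A$-modules, so it is $A$-local. By Proposition \ref{counit} and the triangle identity, $\sO\otimes\eta_X$ is an equivalence. Evaluating on $A$ shows that $A\otimes\eta_X$ is an equivalence. So $\eta_X$ is an $A$-localization.

The sheaf $\sO_{\M}\otimes X$ restricts to $\sO\otimes X$ on $\Mn$. Hence its sections over the substacks $\Mn$ form a tower under $X$ with $n$-th term $L_nX$. Since $L_{n-1}X$ is $E(n)$-local, the space of maps $L_nX\to L_{n-1}X$ under $X$ is contractible. The tower is therefore the chromatic tower, which proves (ii).

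The functor $\Gamma$ takes values in $L_n\Sp$, so the adjunction restricts to one between $L_n\Sp$ and $\QCoh(\Mn)$. Its unit is an equivalence by the first paragraph, and its counit by Proposition \ref{counit}. Finally, $\sO\otimes-$ is symmetric monoidal and inverts $A$-equivalences. The induced equivalence is thus symmetric monoidal for the localized smash product on $L_n\Sp$. This proves (iii).
\end{proof}

\begin{remark}\label{smash}
The Smash Product Theorem can be recovered at this point by adding the Thick Subcategory Theorem. The finite spectra $V'$ for which $\Gamma(-\otimes V')$ preserves colimits form a thick subcategory. By Lemma \ref{sums} it contains $V$, which is rationally non-trivial, and so by \cite{HS} it contains the sphere. Thus $L_n\simeq\Gamma(\sO\otimes-)$ preserves colimits. This step needs the sphere to be built from $V$ in finitely many stages. Proposition \ref{counit} needs only that no non-zero $A$-module is annihilated by $V$.
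\end{remark}

\end{document}
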